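\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Tor{\mathsf{T}}
\newcommand\Str{\mathsf{S}}
\newcommand\bS{b^{\Str}}
\newcommand\moy[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title{Minimal partitions of thin tori by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the partitions of the flat torus $(\RR/\ZZ)\times(\RR/b\ZZ)$ into $k$ domains for which the largest first Dirichlet eigenvalue is as small as possible. For odd $k$, V.~Bonnaillie-No\"el and C.~L\'ena proved in \cite{BonLen17} that $k$ equal strips form such a partition up to a width $\bS_k>1/k$, defined by an auxiliary shape optimization problem. We give a short proof of their theorem by averaging test functions in the thin direction. It relies on two one-dimensional inequalities and on Brouwer's fixed point theorem, and needs no information on the existence, regularity or topology of minimal partitions. The argument shows in fact that the strips are minimal for every $b\le 2/k$, whatever the parity of $k$.
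\end{abstract}

\section{Introduction}

\subsection{Motivation}

The general theory of spectral minimal partitions is well developed \cite{ConTerVer05,CafLin07,HelHofTer09}, but few minimizers are known explicitly, apart from those formed by the nodal domains of an eigenfunction. Thin tori provide one family of non-nodal examples \cite{HelHof14,BonLen17}. Our purpose is to show that this family can be treated by a direct computation.

Throughout, $k\ge3$ is an integer and $\Tor(1,b)=(\RR/\ZZ)\times(\RR/b\ZZ)$, with $0<b\le1$. We write $|A|$ for the Lebesgue measure of a set $A$. The first Dirichlet eigenvalue of a non-empty open set $D$ is
\begin{equation}\label{eqRayleigh}
\lambda_1(D)=\inf_{u\in C_c^\infty(D)\setminus\{0\}}\frac{\int|\nabla u|^2}{\int u^2}\,.
\end{equation}
By mollifying $|u|$, one sees that non-negative functions suffice in this infimum.

\begin{defin}
A \emph{$k$-partition} $\mathcal D=(D_1,\dots,D_k)$ of $\Tor(1,b)$ consists of $k$ pairwise disjoint, non-empty, connected open sets. Its \emph{energy} is $\Lambda_k(\mathcal D)=\max_i\lambda_1(D_i)$. The infimum of the energy over all $k$-partitions is written $\mathfrak L_k(\Tor(1,b))$, and a partition which attains it is \emph{minimal}.
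\end{defin}

The strips $\left(\frac{i-1}k,\frac ik\right)\times(\RR/b\ZZ)$, $1\le i\le k$, form a partition $\mathcal D_k(1,b)$ of energy $k^2\pi^2$. The problem is to locate the \emph{transition value}
\[
b_k=\sup\{b\,;\ \mathcal D_k(1,b)\text{ is minimal}\}\,.
\]

\subsection{Known bounds on the transition value}

B.~Helffer and T.~Hoffmann-Ostenhof \cite{HelHof14} showed that $b_k=2/k$ for even $k$, in which case the strips are nodal domains, and that $b_k\ge1/k$ for odd $k$. To go beyond the second bound, V.~Bonnaillie-No\"el and C.~L\'ena introduced the quantities
\begin{equation}\label{eqAux}
j(b)=\inf_{\Omega\subset\Str_b,\ |\Omega|\le b}\lambda_1(\Omega)
\qquad\text{and}\qquad
\bS_k=\sup\{b\in(0,1]\,;\ j(b)>k^2\pi^2\}\,,
\end{equation}
where $\Str_b=\RR\times(0,b)$, and obtained the following result \cite[Theorem 1.9]{BonLen17}.

\begin{thm}\label{thmBL}
For every odd $k\ge3$, we have $b_k\ge\bS_k>1/k$.
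\end{thm}

Their proof refines that of \cite{HelHof14}. It starts from the existence and regularity of a minimal partition, and uses Steiner symmetrization to rule out domains homeomorphic to a disk. Euler's formula and the classification of simple closed curves on the torus then allow the partition to be lifted to a $2k$-partition of a four-sheeted covering, where the min-max principle is applied to antisymmetric functions. The inequality $\bS_k>1/k$ is deduced from the existence of an optimal shape for $j(b)$, which rests on concentration-compactness \cite{Buc00}.

C.~L\'ena \cite{Len16} later replaced this last step by the explicit bound $\bS_k\ge1/\sqrt{k^2-1/8}$, using two symmetrizations and a comparison with a square well potential. We know of no other proof of $b_k\ge\bS_k$, and of no better lower bound on $b_k$.

\subsection{Summary of the results}

We derive Theorem \ref{thmBL} from the following statement, in which parity plays no role.

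\begin{thm}\label{thmMain}
If $0<b\le2/k$, then $\mathfrak L_k(\Tor(1,b))=k^2\pi^2$. In particular, $b_k\ge2/k$.
\end{thm}

The idea is to reduce the problem to the circle $\RR/\ZZ$. We take one test function in each domain and look at their means on a vertical circle. If no mean exceeds the sum of the others, we can multiply the functions by complex phases so that the means cancel, and Wirtinger's inequality applies in the vertical direction. The remaining vertical circles fall into $k$ disjoint families, according to which mean dominates. For a suitable normalization of the test functions, each family has total width at most $1/k$, and Poincar\'e's inequality applies in the horizontal direction.

The ingredients have precedents. The combinations $u_i-\sum_{n\ne i}u_n$ are a basic tool in the work of M.~Conti, S.~Terracini, and G.~Verzini \cite{ConTerVer05}. If functions with disjoint supports are viewed as a map into a star with $k$ branches, as in \cite{CafLin07}, the alternative above is the known description of barycenters in a star \cite{Hot13}. The normalization comes from a variant of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM29} which is familiar in fair division \cite{Su99}. A different reduction of a partition problem to a model one, by radial transplantation, was recently used by M.~Sundqvist for the disk \cite{Sun26}. None of these works is needed to follow the proofs.

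Section \ref{secStrips} contains the proof of Theorem \ref{thmMain}. In Section \ref{secTransition}, we estimate $j(b)$, deduce Theorem \ref{thmBL}, and compare our bound with the conjectured value of $b_k$.

\section{Minimality of the strips}\label{secStrips}

\subsection{Preliminaries}

We use two classical inequalities. Let $A$ be an open subset of $\RR$, or a proper open subset of $\RR/\ZZ$, with $|A|\le\ell$. Poincar\'e's inequality, applied on each component of $A$, gives
\begin{equation}\label{eqPoincare}
\int_A|f'|^2\ge\frac{\pi^2}{\ell^2}\int_A|f|^2
\qquad\text{for every $H^1$ function $f$ vanishing on $\partial A$.}
\end{equation}
Writing $\moy f=\frac1b\int_0^bf\,dy$, Wirtinger's inequality reads
\begin{equation}\label{eqWirtinger}
\moy{|f'|^2}\ge\frac{4\pi^2}{b^2}\left(\moy{|f|^2}-|\moy f|^2\right)
\qquad\text{for every smooth $f:\RR/b\ZZ\to\mathbb C$.}
\end{equation}

The phases are provided by the familiar condition for closing a polygon with given sides.

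\begin{lem}\label{lemPhases}
If none of the numbers $a_1,\dots,a_k\ge0$ exceeds the sum of the others, there are complex numbers $\omega_1,\dots,\omega_k$ of modulus $1$ such that $\sum_n\omega_na_n=0$.
\end{lem}

\begin{proof}
We may assume $a_1\ge\dots\ge a_k$. The modulus of $\sum_{n\ge2}a_nz^n$ is at least $a_1$ at $z=1$, and at most $a_2\le a_1$ at $z=-1$. It therefore equals $a_1$ at some point $z$ of the unit circle. We take $\omega_n=z^n$ for $n\ge2$, and choose $\omega_1$ so that the total vanishes.
\end{proof}

The next lemma provides the normalization. Let $\Sigma=\{c\in[0,1]^k\,;\ c_1+\dots+c_k=1\}$.

\begin{lem}\label{lemWeights}
Let $m_1,\dots,m_k$ be non-negative continuous functions on $\RR/\ZZ$. For every $c\in\Sigma$, the open sets
\[
A_i(c)=\Big\{x\in\RR/\ZZ\,;\ c_im_i(x)>\sum_{n\ne i}c_nm_n(x)\Big\},\qquad1\le i\le k,
\]
are pairwise disjoint. For some $c\in\Sigma$, they all have measure at most $1/k$.
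\end{lem}

\begin{proof}
On $A_i(c)$, the term $c_im_i$ is strictly larger than each of the others, whence the disjointness. It follows that the sets $K_i=\{c\in\Sigma\,;\ |A_i(c)|\le1/k\}$ cover $\Sigma$. Each $K_i$ is closed, by Fatou's lemma, and contains the face $\{c_i=0\}$, on which $A_i(c)$ is empty.

Suppose that the $K_i$ have no common point, and let $d_i(c)$ be the distance from $c$ to $K_i$. Then
\[
c\longmapsto\frac{\big(d_k(c),d_1(c),\dots,d_{k-1}(c)\big)}{d_1(c)+\dots+d_k(c)}
\]
maps $\Sigma$ continuously into itself, and has a fixed point $c$ by Brouwer's theorem. With indices taken modulo $k$, this point satisfies
\[
c\in K_i\ \Longrightarrow\ c_{i+1}=0\ \Longrightarrow\ c\in K_{i+1}\,.
\]
Since $c$ belongs to one of the $K_i$, it belongs to all of them, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

Let $b\le2/k$. Since the strips have energy $k^2\pi^2$, we only have to exclude the existence of a partition $(D_1,\dots,D_k)$ of smaller energy. Given such a partition, \eqref{eqRayleigh} yields non-negative functions $u_i\in C_c^\infty(D_i)$, which we extend by zero, such that
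\[
\int_{\Tor(1,b)}\left(|\nabla u_i|^2-k^2\pi^2u_i^2\right)<0\,,\qquad1\le i\le k\,.
\]
We apply Lemma \ref{lemWeights} to the means $m_i(x)=\moy{u_i(x,\cdot)}$, and fix $c\in\Sigma$ such that every set $A_i=A_i(c)$ has measure at most $1/k$. The function of $x$ defined by
\[
E=\sum_{n=1}^kc_n^2\,\moy{|\nabla u_n|^2-k^2\pi^2u_n^2}
\]
then satisfies $\int_0^1E\,dx<0$.

Let $\omega_1,\dots,\omega_k$ be any complex constants of modulus $1$, and set
\[
w=\sum_n\omega_nc_nu_n\,,\qquad g=\moy w=\sum_n\omega_nc_nm_n\,.
\]
The $u_n$ have disjoint supports, so that $E=\moy{|\partial_xw|^2+|\partial_yw|^2-k^2\pi^2|w|^2}$. The Cauchy--Schwarz inequality gives $\moy{|\partial_xw|^2}\ge|g'|^2$. Since $4/b^2\ge k^2$, inequality \eqref{eqWirtinger} gives $\moy{|\partial_yw|^2}\ge k^2\pi^2\left(\moy{|w|^2}-|g|^2\right)$. Hence
\begin{equation}\label{eqKey}
E(x)\ge|g'(x)|^2-k^2\pi^2|g(x)|^2\qquad\text{for all }x\in\RR/\ZZ\,.
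\end{equation}
The left-hand side does not depend on the $\omega_n$, and we are free to use different choices at different points.

If $x_0$ belongs to none of the $A_i$, Lemma \ref{lemPhases}, applied to the numbers $c_nm_n(x_0)$, gives a choice for which $g(x_0)=0$. By \eqref{eqKey}, we have $E(x_0)\ge0$.

To treat $A_i$, we choose $\omega_i=1$ and $\omega_n=-1$ for $n\ne i$. Then $g$ is real and $A_i=\{g>0\}$, so that $g$ vanishes on $\partial A_i$. As $|A_i|\le1/k$, inequalities \eqref{eqKey} and \eqref{eqPoincare} give
\[
\int_{A_i}E\,dx\ge\int_{A_i}\left(|g'|^2-k^2\pi^2g^2\right)dx\ge0\,.
\]

Adding the contributions of the disjoint sets $A_i$ and of the complement of their union, we find $\int_0^1E\,dx\ge0$, a contradiction. \qed

\section{Transition values}\label{secTransition}

\subsection{The auxiliary problem}

It remains to locate $\bS_k$. The upper bound in the next lemma is the comparison with a rectangle made in \cite{BonLen17}. For the lower bound, we apply Poincar\'e's inequality on vertical slices, as in \cite{Len16}. Symmetrization can be dispensed with, at the price of a slightly smaller constant.

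\begin{lem}\label{lemAux}
For $0<b\le1$, we have
\[
\frac{\pi^2}{b^2}+1\le j(b)\le\frac{\pi^2}{b^2}+\pi^2\,.
\]
\end{lem}

\begin{proof}
The choice $\Omega=(0,1)\times(0,b)$ gives the upper bound. For the lower bound, it is enough to estimate $\int|\nabla u|^2$ for a real function $u\in H^1_0(\Str_b)$ with $\|u\|_{L^2}=1$ and $|\{u\ne0\}|\le b$. (This covers both open and quasi-open sets $\Omega$ in \eqref{eqAux}.) We set
\[
h(x)=\int_0^bu(x,y)^2\,dy\,,\qquad\theta(x)=\frac1b\,\big|\{y\,;\ u(x,y)\ne0\}\big|\,,\qquad t=\|\partial_xu\|_{L^2}\,.
\]
Then $\int_\RR h=1$, $0\le\theta\le1$, and $\int_\RR\theta\le1$. Moreover $h\in W^{1,1}(\RR)$, and
\[
\sup h\le\frac12\int_\RR|h'|\le\int_{\Str_b}|u\,\partial_xu|\le t\,,\qquad\text{so that}\qquad\int_\RR\theta h\le t\,.
\]
Using \eqref{eqPoincare}, then $\theta^{-2}\ge1+2(1-\theta)$ and $\pi^2/b^2\ge1$, we get, for almost every $x$ such that $\theta(x)>0$,
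\[
\int_0^b|\partial_yu|^2\,dy\ge\frac{\pi^2}{b^2\theta^2}\,h\ge\Big(\frac{\pi^2}{b^2}+2-2\theta\Big)h\,.
\]
The inequality between the outer terms also holds where $\theta=0$, since $h=0$ there. Integrating in $x$, we conclude that
\[
\int_{\Str_b}|\nabla u|^2\ge t^2+\frac{\pi^2}{b^2}+2-2t\ge\frac{\pi^2}{b^2}+1\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmBL}}

By Lemma \ref{lemAux}, the inequality $j(b)>k^2\pi^2$ holds when $b<1/\sqrt{k^2-\pi^{-2}}$, and fails when $b\ge1/\sqrt{k^2-1}$. Together with Theorem \ref{thmMain}, this gives
\[
\frac1k<\frac1{\sqrt{k^2-\pi^{-2}}}\le\bS_k\le\frac1{\sqrt{k^2-1}}<\frac2k\le b_k\,,
\]
which contains both assertions. \qed

\subsection{Comparison with the conjectured value}

For odd $k$, V.~Bonnaillie-No\"el and C.~L\'ena also show that $b_k\le2/\sqrt{k^2-1}$ \cite[Proposition 2.8]{BonLen17}, and they conjecture that equality holds. We do not prove this conjecture. With their upper bound, however, Theorem \ref{thmMain} gives
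\[
\frac2k\le b_k\le\frac2{\sqrt{k^2-1}}\,,
\]
and in particular $b_k=2/k+O(k^{-3})$. For $k=3$, the transition value thus lies between $2/3$ and $1/\sqrt2\simeq0.707$, whereas $\bS_3\le1/\sqrt8\simeq0.354$.

{\small
\begin{thebibliography}{99}

\bibitem{BonLen17}
V.~Bonnaillie-No\"el and C.~L\'ena.
Spectral minimal partitions for a family of tori.
\emph{Exp. Math.}, 26:381--395, 2017. arXiv:1503.04545.

\bibitem{Buc00}
D.~Bucur.
Uniform concentration-compactness for Sobolev spaces on variable domains.
\emph{J. Differential Equations}, 162:427--450, 2000.

\bibitem{CafLin07}
L.~A. Caffarelli and F.-H. Lin.
An optimal partition problem for eigenvalues.
\emph{J. Sci. Comput.}, 31:5--18, 2007.

\bibitem{ConTerVer05}
M.~Conti, S.~Terracini, and G.~Verzini.
On a class of optimal partition problems related to the Fu\v{c}\'{\i}k spectrum and to the monotonicity formulae.
\emph{Calc. Var. Partial Differential Equations}, 22:45--72, 2005.

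\bibitem{HelHof14}
B.~Helffer and T.~Hoffmann-Ostenhof.
Minimal partitions for anisotropic tori.
\emph{J. Spectr. Theory}, 4:221--233, 2014.

\bibitem{HelHofTer09}
B.~Helffer, T.~Hoffmann-Ostenhof, and S.~Terracini.
Nodal domains and spectral minimal partitions.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:101--138, 2009.

\bibitem{Hot13}
T.~Hotz et al.
Sticky central limit theorems on open books.
\emph{Ann. Appl. Probab.}, 23:2238--2258, 2013.

\bibitem{KKM29}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz.
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
\emph{Fund. Math.}, 14:132--137, 1929.

\bibitem{Len16}
C.~L\'ena.
Examples of spectral minimal partitions.
\emph{Rend. Sem. Mat. Univ. Politec. Torino}, 74:9--18, 2016. arXiv:1701.05058.

\bibitem{Su99}
F.~E. Su.
Rental harmony: Sperner's lemma in fair division.
\emph{Amer. Math. Monthly}, 106:930--942, 1999.

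\bibitem{Sun26}
M.~Sundqvist.
The Y-partition is the optimal three-partition for the disc and the harmonic oscillator.
Preprint, 2026. arXiv:2609.21964.

\end{thebibliography}}

\end{document}
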